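\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\SpSt}{\mathrm{SpSt}}
\newcommand{\SpGr}{\mathrm{SpGr}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\SP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gen}{gen}

\title{Geodesics on the real symplectic Stiefel and Grassmann manifolds: one short proof for both metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bendokat and Zimmermann found the geodesics of the real symplectic Stiefel and Grassmann manifolds for a pseudo-Riemannian and for a Riemannian metric. We prove all four results by one short argument. The two metrics, their horizontal lifts and their geodesics are given by the same expressions, read once with the symplectic inverse and once with the transpose. We check the geodesic equation directly on the manifold in question, where it consists of two terms that vanish separately. The proof needs no geodesics on the group, no theorem on submersions and no reductive structure. The efficiently computable forms of the geodesics follow for all tangent vectors, without invertibility assumptions.
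\end{abstract}

\section{Introduction}

This note concerns the \emph{real symplectic Stiefel manifold} and the \emph{real symplectic Grassmann manifold},
\begin{align*}
 \SpSt(2n,2k)&:=\{U\in\R^{2n\times 2k}\mid U^+U=I_{2k}\},\\
 \SpGr(2n,2k)&:=\{P\in\R^{2n\times 2n}\mid P^2=P=P^+,\ \rank P=2k\},
\end{align*}
where $1\le k\le n$ and the \emph{symplectic inverse} of $X\in\R^{2a\times 2b}$ is
\[
 X^+:=J_{2b}^TX^TJ_{2a},\qquad J_{2a}:=\begin{bmatrix}0&I_a\\-I_a&0\end{bmatrix}.
\]
Their points represent symplectic bases and symplectic subspaces, respectively. Both manifolds serve as search spaces for optimization under symplectic constraints, for instance in model reduction of Hamiltonian systems \cite{BZ,GSAS,JZ}.

The main result of Bendokat and Zimmermann \cite{BZ} gives the geodesics of both manifolds in closed form, for a pseudo-Riemannian metric $h$ and a Riemannian metric $g$. It includes versions in which the size of the matrix exponentials depends only on $k$. Our purpose is to simplify the proof of this result.

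\paragraph{Related work and state of the art}
The derivation in \cite{BZ}, reviewed for $g$ in \cite{JZ}, starts from the geodesics of the symplectic group. For $h$ these are translates of one-parameter subgroups \cite{Fiori}. For $g$ they are products of two exponentials, adapted from the general linear group \cite{VAV}; see also \cite{MN}, where the formula on the special linear group is credited to Mielke. To project these curves, \cite{BZ} computes the horizontal spaces and treats four cases. For $h$, one quotient is shown to be naturally reductive and the other symmetric. For $g$, two further arguments show that the curves remain horizontal.

General theory shortens this. A geodesic that starts horizontally in a Riemannian submersion stays horizontal \cite{ONeill67}. Nguyen and Sommer \cite{NS} treat a family of group metrics containing both types, by means of naturally reductive spaces and submersions. Closest to the present note is the theory of \emph{normal metrics} on group orbits \cite{GR,GHMRV}. In \cite[Proposition~3.1]{GHMRV}, the horizontal lift is expressed through the momentum map, and the acceleration of a curve in a Riemannian orbit is derived from the Levi-Civita connection of the group and the submersion formula. In each of these derivations, one first needs the geometry of the group and then a theorem that transfers it to the quotient. The explicit lifts and metrics remain to be computed afterwards.

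\paragraph{Main original contributions}
The geodesic formulas below are those of \cite{BZ}. We contribute a proof with two simplifications.

First, we work on the manifold itself. The only fact about geodesics that we use, apart from their uniqueness, is that every smooth two-parameter map $f(s,t)$ into a manifold with a pseudo-Riemannian metric $m$ satisfies
\begin{equation}\label{eq:EL}
 m(\nabla_t\partial_tf,\partial_sf)=\partial_t\,m(\partial_tf,\partial_sf)-\tfrac12\,\partial_s\,m(\partial_tf,\partial_tf).
\end{equation}
This is the product rule for the Levi-Civita connection together with $\nabla_t\partial_sf=\nabla_s\partial_tf$. For a suitable $f$, each term on the right is seen to vanish in a few lines.

Second, we treat $h$ and $g$ at once. Let $*$ denote the symplectic inverse in the case of $h$ and the transpose in the case of $g$. Then all geodesics are obtained by letting
\[
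 e^{t(\Omega-\Omega^*)}e^{t\Omega^*}
\]
act on the starting point. A single calculation yields the matrix $\Omega$ in all four cases, and no horizontal space in the group has to be determined.

We borrow the description of lifts by the momentum map from \cite{GR,GHMRV}. The vanishing of the first term in \eqref{eq:EL} is a form of the conservation of momentum in \cite{Arnold}. The treatment of the second is modelled on the classical fact that the orbit of a Killing field through a critical point of its length is a geodesic \cite[Chapter~VI]{KN}. None of these results is assumed in the proof.

\paragraph{Organisation}
Section~\ref{sec:group} contains the geometric argument. Sections~\ref{sec:Stiefel} and~\ref{sec:Grassmann} apply it to the two manifolds. The result of \cite{BZ} consists of Propositions~\ref{prop:St} and~\ref{prop:Gr} and the reduced formulas in Propositions~\ref{prop:hsmall} and~\ref{prop:gsmall}. The retractions and experiments of \cite{BZ} are not discussed.

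\section{The real symplectic group}\label{sec:group}

Throughout, $*$ is one of the two operations $+$ and $T$. For either choice,
\[
 X^{**}=X,\qquad (XY)^*=Y^*X^*,\qquad (X^*)^+=(X^+)^*,\qquad \tr X^*=\tr X,
\]
whenever the expressions are defined. The real symplectic group is $\Sp(2n,\R)=\SpSt(2n,2n)$. Its Lie algebra $\spa(2n,\R)=\{Z\mid Z^+=-Z\}$ is closed under both operations and carries the symmetric bilinear form
\[
 \SP{Z_1,Z_2}:=\tfrac12\tr(Z_1^*Z_2).
\]
This form is nondegenerate, since $\SP{Z,(Z^*)^T}=\frac12\|Z\|_F^2$.

\subsection{Normal metrics}

Let $\Sp(2n,\R)$ act smoothly on a manifold $Q$ with a pseudo-Riemannian metric $m$. The action need not be isometric. We write $M\cdot q$ for the action on points, $M\cdot v$ for its differential, and $Z\cdot q:=\frac{\D}{\D t}\big|_{t=0}e^{tZ}\cdot q$. The \emph{generator} of $v\in T_qQ$ is the unique matrix $\gen(v)\in\spa(2n,\R)$ with
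\begin{equation}\label{eq:gen}
 \SP{\gen(v),Z}=m(v,Z\cdot q)\qquad\text{for all }Z\in\spa(2n,\R).
\end{equation}
It depends smoothly on $(q,v)$. We call $m$ \emph{normal} if
\begin{equation}\label{eq:normal}
 \gen(v)\cdot q=v\qquad\text{for all }q\in Q,\ v\in T_qQ.
\end{equation}

\begin{remark}\label{rem:quotient}
The metrics of \cite{BZ} on the group are the right translates of $\SP{\cdot,\cdot}$, and a normal metric is their quotient metric. Indeed, let $\pi(M):=M\cdot q_0$ and $q=\pi(M)$, so that $\D\pi_M(ZM)=Z\cdot q$. The vector $\gen(v)M$ is orthogonal to $\ker\D\pi_M$ by \eqref{eq:gen} and projects to $v$ by \eqref{eq:normal}. It is therefore the horizontal lift of $v$. The same two equations give $m(v_1,v_2)=\SP{\gen(v_1),\gen(v_2)}$.
\end{remark}

\subsection{Geodesics}

\begin{proposition}\label{prop:core}
Let $m$ be normal, $v\in T_qQ$ and $\Omega:=\gen(v)$. The geodesic with initial velocity $v$ is
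\[
 \gamma(t)=M_t\cdot q,\qquad M_t:=e^{t(\Omega-\Omega^*)}e^{t\Omega^*},\qquad t\in\R.
\]
It satisfies
\begin{equation}\label{eq:momentum}
 m(\dot\gamma(t),M_t\cdot u)=m(v,u)\qquad\text{for all }u\in T_qQ.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $R:=e^{t(\Omega-\Omega^*)}$ commutes with $\Omega-\Omega^*$, and $R^*=R^{-1}$. Hence
\[
 \Omega_t:=\dot M_tM_t^{-1}=R\Omega R^{-1},\qquad \Omega_t^*=R\Omega^*R^{-1}=M_t\Omega^*M_t^{-1}.
\]
Fix $t$, and define $w\in T_{\gamma(t)}Q$ by $m(w,M_t\cdot u)=m(v,u)$ for all $u\in T_qQ$. For $Z\in\spa(2n,\R)$,
\[
 m(w,Z\cdot\gamma(t))=m\big(v,(M_t^{-1}ZM_t)\cdot q\big)=\tfrac12\tr(\Omega^*M_t^{-1}ZM_t)=\SP{\Omega_t,Z}.
\]
Thus $\gen(w)=\Omega_t$, and normality gives $w=\Omega_t\cdot\gamma(t)=\dot\gamma(t)$. This proves \eqref{eq:momentum}, and in particular $\dot\gamma(0)=v$.

Now take a curve $c$ with $c(0)=q$ and $c'(0)=u$, and evaluate \eqref{eq:EL} for $f(s,t):=M_t\cdot c(s)$ at $s=0$. The first term on the right vanishes by \eqref{eq:momentum}. For the second, fix $t$ and put $\Xi(s):=\gen(\partial_tf)$, so that $\Xi(0)=\Omega_t$. The vector $\partial_tf$ equals $\Omega_t\cdot f$ by construction and $\Xi(s)\cdot f$ by normality. So \eqref{eq:gen} gives two expressions for its squared length,
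\[
 \ell(s):=m(\partial_tf,\partial_tf)=\SP{\Xi(s),\Omega_t}=\SP{\Xi(s),\Xi(s)}.
\]
Differentiating both yields $\ell'(0)=\SP{\Xi'(0),\Omega_t}=2\SP{\Xi'(0),\Omega_t}$, whence $\ell'(0)=0$. Therefore $m(\nabla_t\dot\gamma,M_t\cdot u)=0$ for every $u$, which means $\nabla_t\dot\gamma=0$.
\end{proof}

\section{The real symplectic Stiefel manifold}\label{sec:Stiefel}

At $U\in\SpSt(2n,2k)$, the differential of $U\mapsto U^+U$ sends $\frac12UB$ to $B$ for every $B=B^+$. By the regular value theorem, $\SpSt(2n,2k)$ is a submanifold with
\[
 T_U\SpSt(2n,2k)=\{\Delta\in\R^{2n\times2k}\mid U^+\Delta=-\Delta^+U\}.
\]
The group acts by left multiplication, so $Z\cdot U=ZU$. Put $U^\dagger:=(U^*U)^{-1}U^*$ and $\Pi:=UU^\dagger$, and define
\begin{equation}\label{eq:metric}
 m_U(\Delta_1,\Delta_2):=\tr\big(\Delta_1^*(I_{2n}-\tfrac12\Pi^+)\Delta_2(U^*U)^{-1}\big).
\end{equation}
This form is symmetric, because $*$ fixes $\Pi^+$ and $U^*U$. For $*=+$ and $*=T$ it reads
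\begin{align*}
 h_U(\Delta_1,\Delta_2)&=\tr\big(\Delta_1^+(I_{2n}-\tfrac12UU^+)\Delta_2\big),\\
 g_U(\Delta_1,\Delta_2)&=\tr\big(\Delta_1^T(I_{2n}-\tfrac12J_{2n}^TU(U^TU)^{-1}U^TJ_{2n})\Delta_2(U^TU)^{-1}\big),
\end{align*}
respectively. These are the two metrics of \cite[Section~3]{BZ}.

\begin{proposition}\label{prop:St}
For either choice of $*$, the form \eqref{eq:metric} is a normal metric. The generator of $\Delta\in T_U\SpSt(2n,2k)$ is
\begin{equation}\label{eq:Omega}
 \Omega=\Delta U^\dagger-(\Delta U^\dagger)^+(I_{2n}-UU^\dagger),
\end{equation}
and the geodesic with initial velocity $\Delta$ is
\begin{equation}\label{eq:geodesic}
 \Exp^m_U(t\Delta)=e^{t(\Omega-\Omega^*)}e^{t\Omega^*}U,\qquad t\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Define
\begin{equation}\label{eq:G}
 G:=(I_{2n}-\tfrac12\Pi^+)\Delta(U^*U)^{-1},\qquad \Omega:=GU^*-(GU^*)^+\in\spa(2n,\R).
\end{equation}
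For $Z\in\spa(2n,\R)$ and $X\in\R^{2n\times 2n}$ we have $\tr(X^+Z)=\tr(Z^+X)=-\tr(XZ)$. With $X=UG^*$, this gives
\begin{equation}\label{eq:pairing}
 \SP{\Omega,Z}=\tr(G^*ZU)=m_U(\Delta,ZU).
\end{equation}
Let $L:=\Delta U^\dagger$. Tangency of $\Delta$ implies $\Pi^+L=(U^\dagger)^+U^+\Delta U^\dagger=-L^+\Pi$, so
\[
 \Omega=(I_{2n}-\tfrac12\Pi^+)L-L^+(I_{2n}-\tfrac12\Pi)=L-L^+(I_{2n}-\Pi).
\]
This is \eqref{eq:Omega}, and it shows that $\Omega U=\Delta$.

If $\Delta$ is orthogonal to all tangent vectors, then $\Omega=0$ by \eqref{eq:pairing}, and so $\Delta=0$. Hence $m$ is a metric. Now \eqref{eq:pairing} says that $\Omega=\gen(\Delta)$, and $\Omega U=\Delta$ says that $m$ is normal. Proposition~\ref{prop:core} gives \eqref{eq:geodesic}.
\end{proof}

By Remark~\ref{rem:quotient}, this also proves that $h$ and $g$ are the quotient metrics, which is how \cite{BZ} defines them. The matrix \eqref{eq:Omega} is called $\tilde\Omega(U,\Delta)$ there for $*=+$ and $\bar\Omega(\Delta)$ for $*=T$. The geodesics of the group are the special case $k=n$.

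To reduce the size of the exponentials, we use the familiar identity
\begin{equation}\label{eq:push}
 e^{tXY^T}X=Xe^{tY^TX}.
\end{equation}
It holds for all matrices $X,Y$ of equal size, because $(XY^T)^jX=X(Y^TX)^j$.

\subsection{Pseudo-Riemannian metric on $\SpSt(2n,2k)$}

Let $*=+$. Then $\Omega^*=-\Omega$, and \eqref{eq:geodesic} becomes $\Exp^h_U(t\Delta)=e^{t\Omega}U$. Write $A:=U^+\Delta$ and $H:=\Delta-UA$, so that $A^+=-A$ and $U^+H=0$. Equation \eqref{eq:G} now reads $G=(I_{2n}-\frac12UU^+)\Delta=\frac12UA+H$ and $\Omega=GU^+-UG^+=XY^T$, where
\begin{equation}\label{eq:XY}
 X:=\begin{bmatrix}U&G\end{bmatrix},\qquad Y^T:=\begin{bmatrix}-G^+\\U^+\end{bmatrix}.
\end{equation}

\begin{proposition}\label{prop:hsmall}
For every $\Delta\in T_U\SpSt(2n,2k)$,
\[
 \Exp^h_U(t\Delta)=\begin{bmatrix}U&\frac12UA+H\end{bmatrix}
 \exp\left(t\begin{bmatrix}\frac12A&\frac14A^2-H^+H\\ I_{2k}&\frac12A\end{bmatrix}\right)
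 \begin{bmatrix}I_{2k}\\0\end{bmatrix}.
\]
\end{proposition}

\begin{proof}
Since $U^+G=-G^+U=\frac12A$ and $G^+G=H^+H-\frac14A^2$, the block matrix in the exponent is $Y^TX$. Take the first block column of \eqref{eq:push}.
\end{proof}

The corresponding statement in \cite[Section~3.1]{BZ} assumes that $H^+H$ is invertible. This never holds for $2k>n$, since $\rank H\le2(n-k)$.

\subsection{Right-invariant Riemannian metric on $\SpSt(2n,2k)$}

Let $*=T$. The metric is positive definite, because $g_U(\Delta,\Delta)=\frac12\|\Omega\|_F^2$. By \eqref{eq:Omega} and $U^TJ_{2n}U=J_{2k}$, the tangent vector $\bar\Delta:=\Omega^TU$ is
\begin{equation}\label{eq:barDelta}
 \bar\Delta=U(U^TU)^{-1}\Delta^TU+(I_{2n}-\Pi)J_{2n}\Delta(U^TU)^{-1}J_{2k}.
\end{equation}
Form $X,Y\in\R^{2n\times4k}$ as in \eqref{eq:XY}, with $\bar G:=(I_{2n}-\frac12UU^+)\bar\Delta$ in place of $G$. Set $\hat X:=\begin{bmatrix}X&Y\end{bmatrix}$ and $\hat Y:=\begin{bmatrix}-Y&X\end{bmatrix}$.

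\begin{proposition}\label{prop:gsmall}
For every $\Delta\in T_U\SpSt(2n,2k)$,
\[
 \Exp^g_U(t\Delta)=\hat X\,e^{t\hat Y^T\hat X}\begin{bmatrix}I_{4k}\\0\end{bmatrix}e^{tY^TX}\begin{bmatrix}I_{2k}\\0\end{bmatrix}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:G}, $\Omega^T=WU^+-UW^+$ with $W:=-(G^T)^+$. Hence $\bar\Delta=W-UW^+U$ and $\bar G=W-UB$, where $B:=\frac12(U^+W+W^+U)=B^+$. It follows that
\[
 XY^T=\bar GU^+-U\bar G^+=\Omega^T,\qquad \hat X\hat Y^T=\Omega-\Omega^T.
\]
Since $U$ is the first block of $X$, and $X$ is the first block of $\hat X$, it remains to apply \eqref{eq:push} to both exponentials in \eqref{eq:geodesic}.
\end{proof}

Up to the order and signs of the block columns, this is the formula of \cite[Section~3.2]{BZ}, with exponentials of size $8k$ and $4k$.

\section{The real symplectic Grassmann manifold}\label{sec:Grassmann}

We first recall how the metrics are defined. For $P\in\SpGr(2n,2k)$, the condition $P=P^+$ says that the range and the kernel of $P$ are symplectically orthogonal. So the range is a symplectic subspace, and $P=UU^+$ for any symplectic basis $U$ of it. The map
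\[
 \rho\colon\SpSt(2n,2k)\to\SpGr(2n,2k),\qquad \rho(U):=UU^+,
\]
is thus onto, with fibres $\{UN\mid N\in\Sp(2k,\R)\}$. It is equivariant for the action $M\cdot P:=MPM^{-1}$. Every $U$ extends to a symplectic basis of $\R^{2n}$, so both actions are transitive. We give $\SpGr(2n,2k)$ its smooth structure as an orbit. Its tangent vectors at $P=\rho(U)$ are then
\[
 Z\cdot P=[Z,P]=\D\rho_U(ZU),\qquad Z\in\spa(2n,\R).
\]

For $\Delta=UA+H$ with $A=U^+\Delta$, we have $\D\rho_U(\Delta)=HU^++UH^+$ and so $\D\rho_U(\Delta)U=H$. The kernel of $\D\rho_U$ therefore consists of the \emph{vertical} vectors $UC$ with $C\in\spa(2k,\R)$. A tangent vector is \emph{horizontal} if it is $m$-orthogonal to these. Taking $Z=UCU^+$ in \eqref{eq:pairing} gives $m_U(\Delta,UC)=\frac12\tr(U^+\Omega^*UC)$. As $C=(U^+\Omega^*U)^T$ is an admissible choice,
\begin{equation}\label{eq:hor}
 \Delta\text{ is horizontal}\iff U^+\Omega^*U=0.
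\end{equation}
The horizontal vectors complement the vertical ones. For $h$ this holds because \eqref{eq:hor} reads $A=0$, and for $g$ by definiteness. As in \cite[Section~4]{BZ}, we can thus define a metric by
\[
 m_P^{\SpGr}\big(\D\rho_U(\Delta_1),\D\rho_U(\Delta_2)\big):=m_U(\Delta_1,\Delta_2),\qquad \Delta_1,\Delta_2\text{ horizontal}.
\]
The choice of $U$ is irrelevant, since \eqref{eq:metric} is unchanged when $U,\Delta_1,\Delta_2$ are multiplied from the right by $N\in\Sp(2k,\R)$.

\begin{proposition}\label{prop:Gr}
Let $P=\rho(U)$ and $\Gamma\in T_P\SpGr(2n,2k)$. For either choice of $*$, let $\Delta$ be the horizontal vector with $\D\rho_U(\Delta)=\Gamma$, and let $\gamma$ be the curve \eqref{eq:geodesic}. Then $\dot\gamma(t)$ is horizontal for all $t$, and the geodesic with initial velocity $\Gamma$ is
\[
 \Exp^{\SpGr,m}_P(t\Gamma)=\gamma(t)\gamma(t)^+,\qquad t\in\R.
\]
\end{proposition}

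\begin{proof}
Let $\Omega=\gen(\Delta)$ and $Z\in\spa(2n,\R)$. The vertical part of $ZU$ is orthogonal to $\Delta$, so
\[
 m^{\SpGr}_P(\Gamma,Z\cdot P)=m_U(\Delta,ZU)=\SP{\Omega,Z}.
\]
Hence $\gen(\Gamma)=\Omega$. Since $\Omega\cdot P=\D\rho_U(\Omega U)=\Gamma$, the metric is normal. By Proposition~\ref{prop:core}, the geodesic is $M_t\cdot P=\rho(\gamma(t))$. Finally, \eqref{eq:momentum} gives $m(\dot\gamma(t),\gamma(t)C)=m(\Delta,UC)=0$ for all $C\in\spa(2k,\R)$.
\end{proof}

The explicit formulas of \cite[Section~4]{BZ} now follow by substitution.

\subsection{Pseudo-Riemannian metric on $\SpGr(2n,2k)$}

For $*=+$, we have $\Delta=H=\Gamma U$ and $\Omega=HU^+-UH^+=[\Gamma,P]$. Therefore
\[
 \Exp^{\SpGr,h}_P(t\Gamma)=e^{t[\Gamma,P]}Pe^{-t[\Gamma,P]}.
\]
By Proposition~\ref{prop:hsmall}, this curve is represented by
\[
 \gamma(t)=\begin{bmatrix}U&H\end{bmatrix}\exp\left(t\begin{bmatrix}0&-H^+H\\I_{2k}&0\end{bmatrix}\right)\begin{bmatrix}I_{2k}\\0\end{bmatrix}.
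\]

\subsection{Riemannian metric on $\SpGr(2n,2k)$}

For $*=T$, condition \eqref{eq:hor} reads $U^+\bar\Delta=0$. Multiplying \eqref{eq:barDelta} by $I_{2n}-UU^+$ shows that $\gamma$ is given by Proposition~\ref{prop:gsmall} with
\[
 \bar G=\bar\Delta=(I_{2n}-UU^+)J_{2n}\Delta(U^TU)^{-1}J_{2k},\qquad
 Y^TX=\begin{bmatrix}0&-\bar G^+\bar G\\I_{2k}&0\end{bmatrix}.
\]
This is the reduced formula of \cite[Section~4.2]{BZ}, again up to the order and signs of the block columns. The matrix $-\bar G$ is called $H$ there.

\section{Conclusion}

The four families of geodesics rest on two properties of the matrix \eqref{eq:Omega}, namely $\SP{\Omega,Z}=m_U(\Delta,ZU)$ and $\Omega U=\Delta$. These identify the metric as a quotient metric, pass directly to the Grassmann manifold, and make both terms of the geodesic equation vanish. The efficient formulas then require only the power series identity \eqref{eq:push}, and so they hold for all $1\le k\le n$ and all tangent vectors.

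\end{document}
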